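# Informational Punishment in Every Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize what a designer can achieve in *all* equilibria when each player can publicly veto her mechanism and force a status quo game. The designer sends private signals after a veto, offers arbitrarily small gifts, and lets players make their votes contingent on a lottery. She neither controls nor observes play in the status quo, and she selects no beliefs. A decision rule is virtually implementable in every Bayes–Nash equilibrium if and only if it is incentive compatible and every Nash retract of the status quo contains punishments that deter vetoes. The result allows any number of players, correlated types, and interdependent values. It gives an exact formula for the designer's worst-equilibrium payoff. It also yields a Coase theorem: any incentive-compatible Pareto improvement on the equilibria of the status quo can be made the approximate outcome of every equilibrium.

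## 1 Introduction

Parties who are stuck with an inefficient institution should be able to agree on a better one. Under private information, this Coasian argument has a gap. The revelation principle identifies improvements that arise in some equilibrium of some mechanism. But a new institution needs consent, and the decision to consent is informative. A litigant who agrees to arbitration may look weak. A firm that refuses to join a cartel may look efficient. Such inferences can be self-fulfilling, so a proposal that benefits every type of every party may still fail.

Balzer and Schneider (2023) show that information can deter vetoes. If parties can store reports and release a garbled version after a veto, full participation is without loss. That result concerns the designer's preferred equilibrium. She chooses what is believed about a player who vetoes, and equilibria in which her proposal fails are set aside. Implementation theory offers no immediate remedy, because its methods require control of the entire game.

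This paper determines what informational punishment achieves when the designer cannot choose the equilibrium. Vetoes remain public, and the designer cannot cast or conceal one. We give her three instruments. Her signals after a veto may be private. She may offer gifts, bounded by an arbitrarily small amount on and off the equilibrium path. And each player may hand in her vote as a sealed instruction that depends on a lottery.

The answer is stated in terms of *retracts* of the status quo. A retract is a collection of behaviors that players never need to leave, whatever they believe about each other's types. Information cannot force players out of a retract, so the designer needs an adequate punishment inside each one. Our main result is that this requirement and incentive compatibility are the only constraints.

Three consequences follow. First, signaling through vetoes need not block any incentive-compatible Pareto improvement on the equilibria of the status quo. Second, if the status quo has a unique equilibrium under each prior, the outcomes that public informational punishment supports in one equilibrium can be approximated in all equilibria. Third, the available punishments can be severe. In a Cournot example, five or more firms attain the joint-monopoly outcome in every equilibrium.

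The construction combines three ideas. Players are paid to veto on rare draws of the lottery, and on those draws they receive signals from a rich family. However they interpret these signals, their responses must cover an entire retract. Small bets then tell the designer which signals deter vetoes in the equilibrium being played. Finally, the agreement is cut into many small pieces. Players are paid to adopt a proposal piece by piece, but only once the bets have certified that it is self-enforcing.

**Related Literature.** Holmström and Myerson (1983) and Cramton and Palfrey (1995) show that inferences from votes can obstruct efficient agreements. Celik and Peters (2011) show that rejection on the equilibrium path may help the designer, and Balzer and Schneider (2023) replace such rejections with public signals. Zheng (2019) studies when peace before an all-pay contest is acceptable whatever continuation a player expects after vetoing.

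The closest worst-equilibrium analysis is Pęski (2026). He considers one privately informed agent and a principal who has no instrument after a rejection. He bounds her guarantee and determines it under additional conditions on the status quo. In his model, allocations that every type prefers to the status quo may be impossible to guarantee. We allow additional instruments and obtain an exact characterization for any number of informed players and any continuous status quo game. Pęski also uses a scoring rule to make a mechanism depend on an equilibrium belief, as our bets do.

The idea of shaping beliefs through rare breakdowns is due to Gerardi and Myerson (2007) and Correia-da-Silva (2020). They construct one equilibrium, and their mediator generates the breakdowns. Here the players cast all vetoes themselves, and the construction must work under every interpretation of the signals.

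We borrow the division into small pieces and the penalty for the first deviator from Abreu and Matsushima (1992a, 1992b, 1994). Our layered signals follow Rubinstein (1989), Lipman (2003), and Weinstein and Yildiz (2007). For related uses, see Chen, Takahashi, and Xiong (2022) and Morris, Oyama, and Takahashi (2024). Our retracts are a Bayesian version of the Nash retracts of Kalai and Samet (1984).

## 2 Setup

**Players and Information.** There are $N\ge 2$ players. Player $i$ privately knows her type $\theta_i$ in a finite set $\Theta_i$. The profile $\theta\in\Theta=\prod_i\Theta_i$ has a common prior $p$ with $\underline p:=\min_\theta p(\theta)>0$.

**Outcomes, Decision Rules, and Payoffs.** The outcome set $Z$ is a compact metric space. Player $i$'s payoff is $u_i(z,\theta)$ plus any gift she receives. The function $u_i$ is continuous, and we normalize its values to lie in $[0,1]$. Spaces of probability measures carry the weak topology, and $u_i$ extends to lotteries by expectation.

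A decision rule is a map $\pi:\Theta\to\Delta(Z)$. It gives interim utility
$$U_i(\pi|\theta_i)=\sum_{\theta_{-i}}p(\theta_{-i}|\theta_i)\,u_i(\pi(\theta),\theta).$$
It is *incentive compatible* if no type gains by misreporting when the others report truthfully.

Let $w_i(z|\theta_i)$ be the interim utility of the constant outcome $z$. We assume that distinct types have distinct preferences, a form of the type diversity in Serrano and Vohra (2005). The condition holds for generic payoffs.

**Assumption 1.** If $\theta_i\ne\theta_i'$, then $w_i(\cdot|\theta_i)-w_i(\cdot|\theta_i')$ is not constant on $Z$.

**Status Quo.** In the status quo, players simultaneously choose actions from compact metric spaces $A_i$. We identify action profiles with outcomes, so $\prod_iA_i\subseteq Z$. An agreement can therefore replicate the status quo.

**Mechanism and Timing.** A mechanism includes a lottery over a finite set of *draws*. Only the designer sees the draw. Play proceeds as follows.

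1. Players simultaneously send private messages. A message consists of a report from a finite set and an *instruction*, which is any function from draws to $\{\text{accept},\text{veto}\}$.
2. The draw is realized. The set $V$ of players whose instructions veto at that draw becomes public.
3. If $V=\emptyset$, the mechanism selects a lottery over $Z$. Otherwise it sends each player a private signal from a finite set, and the status quo is played.
4. Each player receives a nonnegative gift.

Outcomes, signal distributions, and gifts may depend on the messages and the draw. Gifts cannot depend on actions in the status quo.

**Solution Concept.** A pure strategy of a type consists of a message and a mixed action for each $V$ and each signal. An *equilibrium* is a Bayes–Nash equilibrium, possibly in mixed strategies. It induces a decision rule, which includes the outcomes reached after vetoes. An equilibrium is *sequential* if all status quo play is optimal under beliefs that are limits of those derived from completely mixed messages.

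**Definition 1.** A set $\Pi$ of decision rules can be *secured* if the following holds for every $\varepsilon>0$ and every neighborhood of $\Pi$. There is a mechanism with gifts at most $\varepsilon$ in which every equilibrium induces a rule in that neighborhood and, at each $\theta$, has $V=\emptyset$ with probability at least $1-\varepsilon$.

Every mechanism has an equilibrium by Lemma 1 below, so the definition is never satisfied vacuously.

### 2.1 Discussion

**Votes.** A player's vote depends only on her own instruction and the draw. By vetoing at every draw she forces the status quo, and everyone learns that she vetoed. She cannot prove how she would have voted at other draws, just as she could not prove the probabilities in a mixed strategy. What is new is that the designer sees the whole instruction and can reward it.

**Gifts.** The bound on gifts is uniform. The designer cannot promise large rewards in events that never occur, and she cannot pay anyone to carry out a punishment. Punishments work through information alone. Section 3.2 shows that neither gifts nor contingent votes can be dropped.

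## 3 Analysis

### 3.1 Main Result

We first describe the behavior that a designer cannot dislodge. A *range* $H$ assigns to each type $\theta_j$ a nonempty closed convex set $H_j(\theta_j)\subseteq\Delta(A_j)$. Let $H_{-i}(\theta_{-i})$ be the closed convex hull of the product measures $\bigotimes_{j\ne i}c_j$ with $c_j\in H_j(\theta_j)$.

A *punishment* for $i$ is a map $\rho_i:\Theta_{-i}\to\Delta(A_{-i})$. It is *within* $H$ if $\rho_i(\theta_{-i})\in H_{-i}(\theta_{-i})$ for all $\theta_{-i}$. It leaves type $\theta_i$ the outside option
$$v_i(\theta_i,\rho_i)=\max_{a_i\in A_i}\sum_{\theta_{-i}}p(\theta_{-i}|\theta_i)\,u_i(a_i,\rho_i(\theta_{-i}),\theta).$$
A *conjecture within* $H$ is a distribution on $\Theta_{-i}\times A_{-i}$ that combines an arbitrary distribution of $\theta_{-i}$ with a punishment within $H$.

**Definition 2.** A range $C$ is a *retract* if, for every type $\theta_i$ and every conjecture within $C$, the set $C_i(\theta_i)$ contains a best reply of $\theta_i$ in the status quo.

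The range of all mixed actions is a retract. If each player has only one type, the minimal retracts are the Nash equilibria. With private information, a retract must accommodate every belief about types, so it typically contains much more than one equilibrium.

Players may settle on different retracts depending on who vetoed. For retracts $C^1,\dots,C^N$, let $F(C^1,\dots,C^N)$ be the set of incentive-compatible rules $\pi$ such that, for each $i$, some punishment $\rho_i$ within $C^i$ satisfies
$$U_i(\pi|\theta_i)\ge v_i(\theta_i,\rho_i)\quad\text{for all }\theta_i. \tag{1}$$
This set is compact. Write $F(C)$ for $F(C,\dots,C)$.

**Proposition 1.** *A decision rule can be secured if and only if it belongs to $F(C)$ for every retract $C$. More generally, a closed convex set $\Pi$ can be secured if and only if it intersects $F(C^1,\dots,C^N)$ for all retracts $C^1,\dots,C^N$.*

The first statement follows from the second because (1) is a separate condition for each player. The proof uses two lemmas. The first says that no mechanism can force players out of a retract.

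**Lemma 1.** *Assign a retract $C^V$ to each nonempty $V$. Every mechanism has a sequential equilibrium in which, after a veto by $V$, each type $\theta_j$ plays in $C^V_j(\theta_j)$. Moreover, every retract contains an equilibrium of the status quo under every common prior.*

*Proof.* Represent each type by one agent who chooses its message and one agent for each combination of own message, $V$, and signal that can occur. Require the first agent to give every message probability at least $\eta>0$. Confine the others to $C_j^V(\theta_j)$. Strategy sets are compact and convex, and payoffs are continuous and affine in each agent's own strategy. Such a game has an equilibrium (Glicksberg, 1952).

Every agent is reached with positive probability, and an agent who moves after $V$ holds a conjecture within $C^V$. Her constrained best reply is therefore an unconstrained one. Let $\eta\to0$ along a subsequence on which strategies and beliefs converge. The limit is the required equilibrium. Applying the same fixed-point argument to the status quo alone proves the second claim. ∎

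The second lemma says that the designer can make players use a whole retract, although she cannot choose which one or which signal triggers which behavior.

A *rehearsal* consists of finite signal sets $S_j$ and a map $\Sigma:\Theta\to\Delta(\prod_jS_j)$. Types are drawn from $p$, players privately observe signals drawn from $\Sigma(\theta)$, and they play the status quo. A strategy profile $b=(b_j(\theta_j,s_j))$ is a *$\xi$-equilibrium* if no type can raise its expected payoff by more than $\xi$. A *threat* against $i$ is a map $r_i:\Theta_{-i}\to\Delta(S_{-i})$. If the other players receive signals from $r_i$ and respond according to $b$, the result is a punishment, denoted $b\circ r_i$.

**Lemma 2.** *For every $\gamma>0$ there are a rehearsal and $\xi\in(0,1]$ such that each $\xi$-equilibrium $b$ has an associated retract $C$ with the following property. For every $i$ and every punishment $\rho_i$ within $C$, some threat $r_i$ satisfies*
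$$v_i(\theta_i,b\circ r_i)<v_i(\theta_i,\rho_i)+\gamma\quad\text{for all }\theta_i.$$

*Proof.* We construct a rehearsal for each integer $n$ and show that one of them works. Distances between distributions are in total variation.

*Construction.* Let $S_j^0=\{0\}$. For $m=0,\dots,n-1$, choose a finite $1/n$-net $Q_j^m$ of $\Delta(\Theta_{-j}\times S^m_{-j})$ and set
$$S_j^{m+1}=S_j^m\cup\{(m+1,q):q\in Q_j^m\}.$$
Let $S_j=S_j^n$. For every $j,\theta_j,m$ and $q\in Q_j^m$, take the measure of mass $\eta^{m+1}$ under which $j$ has type $\theta_j$ and signal $(m+1,q)$, while the others' types and signals follow $q$. Add these measures. For small $\eta>0$, the marginal of the sum on $\Theta$ is at most $p$. Put the missing mass on the signal profile $(0,\dots,0)$. This defines $\Sigma$.

Apart from its own term, the pair $(\theta_j,(m+1,q))$ occurs only in terms of mass at most $\eta^{m+2}$. So for small $\eta$, player $j$'s posterior at this pair is within $1/n$ of $q$. Each such pair has positive probability. Hence, for small $\xi$, every $\xi$-equilibrium prescribes a $1/n$-best reply at each of them.

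*Passing to a limit.* Suppose that for every $n$ the conclusion fails at some $\xi$-equilibrium $b^n$ of the $n$th rehearsal. Define ranges
$$H_j^{n,m}(\theta_j)=\operatorname{conv}\{b_j^n(\theta_j,s_j):s_j\in S_j^m\},$$
where the signal sets are those of the $n$th rehearsal. By a diagonal argument, we may assume that for every $m$ the ranges $H^{n,m}$ converge in the Hausdorff metric to a range $H^m$. The $H^m$ increase with $m$, so they converge to the closure $C$ of their union.

We use the following fact. If a sequence of ranges converges, then each punishment or conjecture within the limit is a limit of punishments or conjectures within those ranges. To see this, approximate it using finite mixtures of product measures, and then approximate each factor. Note also that the punishments within $H^{n,m}$ are exactly those of the form $b^n\circ r_i$ with $r_i$ supported on $S^m_{-i}$.

*The range $C$ is a retract.* Fix $\theta_j$ and a conjecture $\mu$ within $H^m$. It is a limit of conjectures $\mu^n$ within $H^{n,m}$. Each $\mu^n$ is induced, through $b^n$, by a distribution on $\Theta_{-j}\times S^m_{-j}$. So at some signal in $S_j^{m+1}$, type $\theta_j$ holds a conjecture within $2/n$ of $\mu^n$ and plays a $1/n$-best reply to it. Any limit point of these replies is a best reply to $\mu$ and lies in $H_j^{m+1}(\theta_j)\subseteq C_j(\theta_j)$. Every conjecture within $C$ is a limit of conjectures within the $H^m$. Since $C_j(\theta_j)$ is compact and the best-reply correspondence is closed, $C$ is a retract.

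*Contradiction.* Choose finitely many punishments within $C$ whose vectors of outside options approximate those of all punishments within $C$ to less than $\gamma/2$. Each of them can be approximated within $H^m$ for large $m$, and then within $H^{n,m}$ for large $n$. Thus, for large $n$, each vector of outside options within $C$ is approximated to less than $\gamma$ by that of some $b^n\circ r_i$. So $b^n$ satisfies the conclusion after all. ∎

*Proof of Proposition 1.*

**Necessity.** Suppose $\Pi$ can be secured, and fix $C^1,\dots,C^N$. Take mechanisms from Definition 1 with $\varepsilon_n\to0$ and neighborhoods shrinking to $\Pi$. Apply Lemma 1 with $C^{\{i\}}=C^i$ and arbitrary retracts for other $V$. Let $\pi^n$ be the induced rules.

Any type can copy another type's strategy. Hence $\pi^n$ is incentive compatible up to $\varepsilon_n$.

Player $i$ can also send a fixed report and veto at every draw. This does not change the others' votes, so $V=\{i\}$ with probability at least $1-\varepsilon_n$ at each $\theta_{-i}$. Conditional on this event, the others' play is a punishment $\rho_i^n$ within $C^i$. Therefore
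$$U_i(\pi^n|\theta_i)+\varepsilon_n\ge v_i(\theta_i,\rho_i^n)-\varepsilon_n\quad\text{for all }\theta_i.$$
Passing to a convergent subsequence gives a rule in $\Pi\cap F(C^1,\dots,C^N)$.

**Sufficiency.** Fix $\varepsilon\in(0,1)$, let $\gamma=\varepsilon/6$, and take $\Sigma$ and $\xi$ from Lemma 2.

*Plans.* A *plan* $x$ consists of an incentive-compatible rule $\pi^x\in\Pi$ and, for each $i$, a punishment $\rho_i^x$ satisfying (1) and a threat $r_i^x$. The temptation to veto it is
$$T_i^x(\theta_i,b)=v_i(\theta_i,b\circ r_i^x)-U_i(\pi^x|\theta_i).$$
Let $b^1,\dots,b^N$ be $\xi$-equilibria of the rehearsal, with associated retracts $C^1,\dots,C^N$. By hypothesis and Lemma 2, some plan satisfies
$$T_i^x(\theta_i,b^i)<\gamma\quad\text{for all }i,\theta_i. \tag{2}$$
Condition (2) is open in $(b^1,\dots,b^N)$, and the set of $\xi$-equilibria is compact. So there is a finite ordered list $X$ that contains such a plan for every $N$-tuple of $\xi$-equilibria. Put $d=|X|\sum_i|\Theta_i|$.

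*Separating types.* Choose a finite nonempty $Z_0\subseteq Z$ on which Assumption 1 holds. Let $\lambda_i(\theta_i)\in\Delta(Z_0)$ be proportional to $\exp w_i(\cdot|\theta_i)$. It is the unique maximizer of $\sum_z\lambda(z)w_i(z|\theta_i)+h(\lambda)$, where $h$ is entropy. Distinct types have distinct maximizers. So for some $\kappa>0$, choosing another type's lottery lowers this objective by at least $N\kappa$.

*Constants.* Choose positive numbers $\tau_1,\tau_2,\tau_3,\beta$ and integers $L,K$, in the order $\tau_1,\tau_2,\tau_3,L,\beta,K$, such that
$$2(\tau_1+\tau_2+\tau_3)<\gamma,\qquad \tau_1\log|Z_0|\le\gamma, \tag{3}$$
$$2(\tau_2+\tau_3+\beta)<\kappa\tau_1, \tag{4}$$
$$\tau_3+d/L\le\xi\tau_2/N, \tag{5}$$
$$2\beta<\gamma\underline p/(|X|L),\qquad K\ge4/\beta. \tag{6}$$
Fix distinct numbers $t_1,\dots,t_L\in(\gamma,2\gamma)$. We call each $l\in\{1,\dots,L\}$ a *block*. Player indices are read modulo $N$.

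*Reports.* Besides her instruction, player $i$ submits:

- a type $\hat\theta_i$;
- a forecast $f_i(x,l,\theta_{i+1})\in\{\text{accept},\text{veto}\}$ for each $x\in X$, block $l$, and type of player $i+1$;
- for each block $l$ and each $k\le K$, a plan in $X$, a type, and a choice whether to *endorse* that plan.

The last three entries, together with her vote at the draw $(l,k)$ below, form her *ballot* $(l,k)$.

*Draws.* There are four kinds of draws, with total probabilities $\tau_1$, $\tau_2$, $\tau_3$, and $1-\tau_1-\tau_2-\tau_3$. Draws of the same kind are equally likely. After a veto, any player for whom no signal is specified receives a *blank*. A blank lies outside the rehearsal's signal sets and names the draw.

1. *Test $i$.* If $V=\emptyset$, the outcome is $\lambda_i(\hat\theta_i)$.
2. *Rehearsal $i$.* If $V=\{i\}$, signals are drawn from $\Sigma(\hat\theta)$. If $V=\emptyset$, the outcome is a fixed $z_0$.
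3. *Query $(i,x,l)$.* If $V=\emptyset$, the outcome is $\pi^x(\hat\theta)$ and $i$ receives the gift $t_l$. If $V=\{i\}$, the others receive signals from $r_i^x(\hat\theta_{-i})$.
4. *Draw $(l,k)$.* Let $\tilde\theta$ be the types on the ballots $(l,k)$. If $V=\{i\}$ and all other players endorse the same plan $x$, they receive signals from $r_i^x(\tilde\theta_{-i})$. If $V=\emptyset$, everyone receives the gift $t_l$, and the outcome is as follows.
   - For $N\ge3$, it is $\pi^x(\tilde\theta)$ if at least $N-1$ players endorse $x$. If there is no such plan, it is $z_0$.
   - For $N=2$, it is $\pi^x(\tilde\theta)$ if both endorse $x$. Otherwise it is an action profile with independent components. Player $j$'s action is drawn from $\rho_i^{x_j}(\tilde\theta_j)$, where $i\ne j$ and $x_j$ is the plan on $j$'s ballot, endorsed or not.

*Prescribed behavior.* Player $i$'s *prescribed votes* are to veto in rehearsal $i$ and to accept in all tests and in the other players' rehearsals and queries.

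The *plan of block $l$* is the first $x\in X$ for which all forecasts $f_j(x,l,\cdot)$ of all players say "accept." There may be none. If block $l$ has a plan, a ballot of $i$ in that block *complies* if it accepts, endorses that plan, and states $\hat\theta_i$. If the block has no plan, a ballot complies if it makes no endorsement. Forecasts and compliance affect only gifts.

*Further gifts.* Regardless of the draw, player $i$ receives:

- $\gamma$ if her instruction contains all her prescribed votes;
- $(\tau_1/N)\,h(\lambda_i(\hat\theta_i))$;
- $\gamma/(|X|L)$ for each $(x,l)$ such that $f_i(x,l,\hat\theta_{i+1})$ equals player $i+1$'s vote at query $(i+1,x,l)$;
- $\beta/(LK)$ for each complying ballot;
- $\beta/L$ for each block $l$, unless her ballot fails to comply at the first $k$ at which anyone's ballot in that block fails to comply.

We call the last two items *compliance gifts*. They total at most $2\beta$. All gifts together, including $t_l$, are at most $6\gamma=\varepsilon$. The part of a player's payoff that depends on the draw lies in $[0,2]$.

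Fix any equilibrium. The claims below about behavior hold with probability one.

*Step 1: Players cast their prescribed votes.* Switching to them earns $\gamma$. It affects other payoffs only at draws of the first three kinds, so it costs less than $\gamma$ by (3).

*Step 2: $\hat\theta_i=\theta_i$.* By Step 1, test $i$ is accepted. Correcting a false $\hat\theta_i$ raises the sum of the payoff from that test and the entropy gift by at least $\kappa\tau_1$. Its other effects are confined to rehearsals, queries, and compliance gifts. By (4), they are smaller.

For $s_j\in S_j$, let $b_j^i(\theta_j,s_j)$ be the action that $\theta_j$ plans after $V=\{i\}$ and signal $s_j$, averaged over her mixed strategy. Players randomize independently. So if $V=\{i\}$ and signals are drawn as a function of true types alone, play follows $b^i$. We do not yet know that $b^i$ is a $\xi$-equilibrium.

Call block $l$ *regular* if $t_l\ne T_i^x(\theta_i,b^i)$ for all $i,\theta_i,x$. At most $d$ blocks are irregular.

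*Step 3: In regular blocks, queries reveal temptations.* Player $i$'s vote at query $(i,x,l)$ and her action after its blank affect her payoff only at that draw. Accepting yields $U_i(\pi^x|\theta_i)+t_l$. Vetoing and then acting optimally yields $v_i(\theta_i,b^i\circ r_i^x)$. So for regular $l$, she accepts if and only if $T_i^x(\theta_i,b^i)<t_l$.

*Step 4: In regular blocks, forecasts are correct.* By Steps 2 and 3, correcting one forecast in a regular block earns at least $\gamma\underline p/(|X|L)$. It costs at most $2\beta$ in compliance gifts, which is less by (6). Hence the plan of a regular block $l$ is nonrandom. It is the first $x$, if any, such that
$$T_i^x(\theta_i,b^i)<t_l\quad\text{for all }i,\theta_i. \tag{7}$$

*Step 5: In regular blocks, all ballots comply.* Suppose not, and let $k$ be the first index at which some ballot in a regular block $l$ fails to comply with positive probability. Then some type $\theta_i$ has an optimal pure strategy that conforms to Steps 1–4, complies in block $l$ before $k$, and fails to comply at $k$. Let $P$ be the probability, given $\theta_i$, that another player's ballot $(l,k)$ fails to comply.

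To *correct* a ballot means to replace it with the complying ballot if the block has a plan, and to remove its endorsement otherwise. Consider first a hypothetical game in which the other players' ballots $(l,k)$ are corrected, while their planned actions stay the same. We claim that $i$ can then correct her own ballot without lowering her payoff at draw $(l,k)$.

Suppose the block has a plan $x$. Complying yields $U_i(\pi^x|\theta_i)+t_l$. The alternatives are no better:

- Vetoing yields at most $v_i(\theta_i,b^i\circ r_i^x)$, which is less by (7).
- Accepting with another ballot may lead to $\pi^x$ at a possibly false type. This is no better by incentive compatibility.
- The only other possibility, when $N=2$, is that her opponent's action follows $\rho_i^x$ and her own is drawn independently. This yields at most $v_i(\theta_i,\rho_i^x)+t_l$, which is no better by (1).

Suppose instead that the block has no plan. Nobody else endorses, so $i$'s endorsement affects neither $V$, nor the outcome after acceptance, nor the others' signals. It changes her own signal only if $N=2$ and her opponent alone vetoes. In that case her original signal is drawn as a function of her own ballot. After removing the endorsement, she can simulate this signal when she sees the blank for $(l,k)$, and act as before. This proves the claim.

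Now let $i$ make this change in the actual game. Outcomes at other draws are unaffected. For each of her two strategies, the actual and hypothetical payoffs at draw $(l,k)$ differ by at most $2P$. The change therefore costs at most $4P/(LK)$ at that draw.

In return, she earns $\beta/(LK)$ for the corrected ballot. She also recovers the gift $\beta/L$, previously lost for sure, whenever another player fails to comply at $k$. By (6), her net gain is at least
$$\frac{\beta}{LK}+\frac{P}{L}\Big(\beta-\frac4K\Big)>0,$$
a contradiction.

*Step 6: Each $b^i$ is a $\xi$-equilibrium.* Otherwise some type $\theta_j$ has a deviation that gains more than $\xi$ in the rehearsal. Let her keep her messages and use this deviation whenever $V=\{i\}$ and her signal lies in $S_j$. She gains more than $\xi\tau_2/N$ from rehearsal $i$. By Step 5, the only other draws at which she can face this situation are queries and draws in irregular blocks. Gifts do not depend on actions, so she loses at most $\tau_3+d/L$ there. By (5), the deviation is profitable, a contradiction.

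*Conclusion.* By Step 6, some plan in $X$ satisfies (2). Since $t_l>\gamma$, every regular block has a plan. By Step 5, at each draw in such a block all players accept, and a rule in $\Pi$ is applied to the true types. The remaining draws have probability at most $\tau_1+\tau_2+\tau_3+d/L<\varepsilon$.

As $\Pi$ is convex, the equilibrium rule is a mixture with weight at least $1-\varepsilon$ on a rule in $\Pi$. As $\Pi$ is compact, all such mixtures lie in any given neighborhood of $\Pi$ once $\varepsilon$ is small. ∎

The necessity argument uses only sequential equilibria, while sufficiency covers all Bayes–Nash equilibria. The characterization is thus the same for any solution concept between the two.

#### A Coase Theorem

Often the retracts need not be computed.

**Corollary 1.** *An incentive-compatible rule $\pi$ can be secured in each of the following cases.*

*(a) Every type weakly prefers $\pi$ to every equilibrium of the status quo under $p$.*

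*(b) The status quo has a unique equilibrium under every common prior, up to the behavior of null types, and public informational punishment deters vetoes of $\pi$. That is, for each $i$ there is a finite public signal about $\theta_{-i}$, after which the others play the equilibrium for some prior that gives their types positive probability, such that no type of $i$ gains from vetoing.*

*Proof.* Fix a retract $C$. By Lemma 1, it contains an equilibrium under $p$. In case (a), the others' play in that equilibrium satisfies (1). In case (b), Lemma 1 and uniqueness imply that $C$ contains all the equilibria used to punish. The induced punishment is within $C$, and it satisfies (1) because a vetoing player can ignore the signal. ∎

Case (b) describes the punishments of Balzer and Schneider (2023). Case (a) implies that a status quo with a unique equilibrium can always be replaced by an interim incentive-efficient rule that makes no type worse off. To find one, maximize the sum of interim utilities over the incentive-compatible rules that satisfy (a).

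Retracts can also contain punishments far harsher than equilibrium play under the prior.

**Example 1.** There are $N$ Cournot firms with quantities $q_i\in[0,1]$ and price $1-\sum_iq_i$. Marginal costs are independent and identically distributed on a finite subset of $[0,1)$, with lowest value $\theta_-$ and highest value $\theta_+>\theta_-$. An agreement specifies quantities and balanced transfers in $[-1,1]$. Suppose that
$$(N-1)(1-\mathbb E\theta_i)\ge2.$$
This implies $N\ge3$, and it holds for all $N\ge5$ if $\mathbb E\theta_i\le1/2$.

Fix a retract. Let $\underline q_j$ and $\overline q_j$ be the smallest and largest mean outputs it allows firm $j$, across all types. Set $\underline q=\max_j\underline q_j$ and $\overline q=\min_j\overline q_j$. The retract contains the unique, symmetric equilibrium for commonly known equal costs, so $\underline q\le\overline q$. Best replies are unique and must belong to the retract. Hence
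$$2\overline q\ge1-\theta_--(N-1)\underline q,\qquad 2\underline q\le\max\{0,\,1-\theta_+-(N-1)\overline q\}.$$
If $\underline q>0$, subtraction gives $2(\overline q-\underline q)\ge\theta_+-\theta_-+(N-1)(\overline q-\underline q)$, which is impossible. So $\underline q=0$, and every type's monopoly output $(1-\theta_j)/2$ belongs to the retract. If all rivals of a firm produce these outputs, their expected total is at least one. The firm's outside option is zero.

Every incentive-compatible rule with nonnegative interim profits can therefore be secured. Joint monopoly is such a rule. Assign production as in a second-price auction for the right to be the monopolist. Let each firm pay its interim expected auction payment, divided equally among its rivals.

In contrast, Cramton and Palfrey (1990) find, with a continuum of costs and ordinary Cournot competition as the threat, that large cartels cannot attain joint monopoly in any equilibrium. Our condition on $N$ does not depend on how finely costs are discretized. ▲

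#### The Designer's Guarantee

Let the designer have a continuous affine objective $W(\pi)$. Her *guarantee* is the supremum of the numbers $w$ for which $\{\pi:W(\pi)\ge w\}$ can be secured. Applying Proposition 1 to these sets gives its value.

**Corollary 2.** *With $\max\emptyset=-\infty$, the designer's guarantee is*
$$\inf_{C^1,\dots,C^N}\ \max_{\pi\in F(C^1,\dots,C^N)}W(\pi).$$

The designer commits before the players settle on an equilibrium. Yet she does as well as if they first announced their retracts and she then solved a standard problem with incentive and participation constraints.

### 3.2 Other Environments

We now vary the designer's instruments. We first let her conceal who vetoed, then let her observe the status quo, and finally take instruments away.

#### Anonymous Vetoes

If play after a veto always favors the player who vetoed, $F(C^1,\dots,C^N)$ may be empty. Anonymity removes this problem. The set $F(C)$ is never empty, because it contains the rule induced by an equilibrium of the status quo in $C$.

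**Proposition 2.** *Suppose the designer need not disclose $V$. Then a closed convex set can be secured if and only if it intersects $F(C)$ for every retract $C$. The guarantee is $\inf_C\max_{\pi\in F(C)}W(\pi)$.*

*Proof.* With a single retract, the proofs of Lemma 1 and of necessity do not require players to observe $V$. For sufficiency, use the same mechanism, but disclose $V$ only as part of a blank. Then $b^1=\dots=b^N$. The list $X$ needs to satisfy (2) only for such tuples, which the hypothesis ensures. Steps 1–6 are unchanged. ∎

#### Observable Play

Suppose action sets are finite and gifts may also depend on signals and status quo actions. The designer can then break ties, and the characterization becomes finite.

Following Basu and Weibull (1991), a *curb set* is a family of nonempty sets $D_j(\theta_j)\subseteq A_j$ containing every pure best reply to every conjecture within the range $(\Delta(D_j(\theta_j)))$. We identify a curb set with this range.

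**Proposition 3.** *With observable play, Propositions 1 and 2 hold with curb sets in place of retracts.*

*Proof.* Fix a curb set. By compactness, actions outside it fall short of a best reply by a uniform positive amount against all conjectures within it. Smaller gifts cannot make such actions optimal. Thus Lemma 1 and the necessity argument apply to curb sets.

For sufficiency, we replace Lemma 2. Build the rehearsal as before, but with signals $(m+1,q,a)$, where $a\in A_j$. At a rehearsal draw, a player who receives this signal and plays $a$ earns the gift $\gamma$. Choose $n>\sum_j|\Theta_j||A_j|$ with $(N+1)/n\le\gamma/4$. Choose $\xi$ so small that, at every nonzero signal of a $\xi$-equilibrium, an action that beats all others by $\gamma/2$ has probability at least $1-1/n$.

Fix a $\xi$-equilibrium $b$. Let $D_j^m(\theta_j)$ be the set of actions that $\theta_j$ plays with probability at least $1-1/n$ at some signal in $S_j^m$. Suppose $a$ is a best reply to a conjecture within $\gamma/4$ of the one held at $(m+1,q,a)$. With the gift, $a$ beats all other actions there by $\gamma/2$, so $a\in D_j^{m+1}(\theta_j)$. Taking any $q\in Q_j^0$ and a best reply to the conjecture it induces shows that every $D_j^1(\theta_j)$ is nonempty.

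Now take a conjecture within $D^m$, where $1\le m<n$. Replace each opponent's action by a signal that induces it. This changes the conjecture by at most $(N-1)/n$. Passing to the net and then to the posterior adds at most $2/n$. Hence $D^{m+1}$ contains all best replies to conjectures within $D^m$.

The sets $D^m$ increase, so $D^{m+1}=D^m$ for some $1\le m<n$. This $D^m$ is a curb set, and each punishment within it is within $(N-1)/n<\gamma$ of some $b\circ r_i$. That is the conclusion of Lemma 2. The rest of the proof is unchanged, since the new gift is smaller than $t_l$ and is never paid at the same draw. ∎

If $Z$ is finite, the guarantee is now the minimum of finitely many linear programs. If the status quo also has a unique equilibrium under $p$, all curb sets contain it. Their intersection is then the smallest curb set, and one linear program suffices.

#### Fewer Instruments

Without gifts, nothing can be secured. It is always an equilibrium for all players to send fixed reports, veto at every draw, and play a fixed equilibrium of the status quo whatever they observe. Gifts without contingent votes are not enough either.

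**Example 2.** Each of two players is independently weak with probability $1/4$ and strong otherwise. In the status quo, each decides whether to attack. Before normalization, attacking a weak opponent earns $1$, attacking a strong one loses $1$, and being attacked costs $3$. A settlement is worth $2$ to everyone. A further outcome is worth $1$ to strong types and $0$ to weak types, so Assumption 1 holds.

In the unique equilibrium of the status quo, nobody attacks. By Corollary 1, the settlement can be secured.

Now take any mechanism with gifts at most $1$ in which votes cannot depend on the draw. Consider the auxiliary game in which both players must veto and care only about gifts. Let both types of each player send messages according to an equilibrium of that game. After a double veto, beliefs equal the prior and nobody attacks. A player who alone accepts is believed to be weak and is attacked.

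Accepting yields at most $1-3<0$, so this is an equilibrium. It is sequential, with weak types infinitely more likely to tremble toward acceptance. Every such mechanism therefore has an equilibrium without agreement, although everyone prefers the settlement to every outcome of the status quo. ▲

Contingent votes escape this trap because a player can accept at one unlikely draw. The expected cost of looking weak is then smaller than the gift.

## 4 Final Remarks

A veto hands control back to the players, and with it the interpretation of whatever the designer tells them. We have determined how much this costs a designer who wants her proposal adopted in every equilibrium. Players can confine their behavior to a retract of the status quo. Within that retract, the designer can find and use every punishment, without observing any actions.

The result has limits. Implementation is virtual, types are finite, and the mechanism is large and depends on the prior. We also assume that players have no communication or correlation device outside the mechanism. For ordinary, noncontingent votes, Example 2 shows that the answer must be different, and a characterization with several informed players remains open.
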